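\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}\newtheorem{Def}{Definition}
\theoremstyle{plain}\newtheorem{Th}{Theorem}
\theoremstyle{plain}\newtheorem*{Cor}{Corollary}
\theoremstyle{remark}\newtheorem{Fact}{Fact}
\theoremstyle{plain}\newtheorem{Le}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LPR}{\mathrm{LPR}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\sq}{^{\otimes 2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Characterization of the Rubio de Francia property]{A martingale characterization of the Littlewood--Paley--Rubio de Francia property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, for $2<p<\infty$, the Rubio de Francia inequality for the Walsh system holds in a Banach space exactly when the space has Pisier's property~$(\alpha)$ and satisfies Garsia's martingale inequality. Among spaces with property~$(\alpha)$, and among all Banach lattices, Garsia's inequality also characterizes the trigonometric version. In these cases the inequality does not depend on $p\in(2,\infty)$, whereas for $p=2$ either version holds only in spaces isomorphic to Hilbert spaces.
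\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}

\section{Formulation of the results}
We begin with notation. Throughout, $X$ is a complex Banach space, $X^*$ is the space of continuous \emph{real}-linear functionals on it, and $\eps_m$, $\eps'_k$, $\eps_{m,k}$ are independent random signs. The norm $\|\cdot\|_p$ is taken in all the variables present, the signs included. The circle is identified with $[0,1]$. Constants hidden in $\lesssim$ and $\asymp$ depend only on $X$ and on the exponents.

For an interval $I\subset\Z$, let $T_I$ be the Fourier multiplier with symbol $\mathbf 1_I$. Rubio de Francia's theorem~\cite{Ru} says that if $X=\mathbb C$ and $2\le p<\infty$, then
\begin{equation}\label{LPR}
\Big\|\sum_m\eps_mT_{I_m}f\Big\|_p\lesssim\|f\|_p
\end{equation}
for all $X$-valued trigonometric polynomials $f$ and all finite collections of disjoint intervals~$I_m$. A space in which \eqref{LPR} holds is said to have the property $\LPR_p$ (see~\cite{BGT}). Much of the literature deals with the line, which is equivalent to the circle by the usual transference. Osipov~\cite{Os} proved the scalar inequality for the Walsh system $\{w_n\}$, where $T_I$ is replaced by
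$$
S_If=\sum_{n\in I}(f,w_n)\,w_n,\qquad I\subset\Z_+.
$$
The corresponding property of $X$ was studied by Tselishchev~\cite{Ts}. We denote it by~$\LPR^w_p$.

Hyt\"onen, Torrea, and Yakubovich~\cite{HTY} showed that a space with $\LPR_p$ is a UMD space of type~$2$, and that these two conditions suffice for intervals of equal length. Potapov, Sukochev, and Xu~\cite{PSX} proved that $\LPR_p$ implies $\LPR_q$ for $q\ge p$. They also proved $\LPR_p$, $p>2$, for lattices whose $2$-concavification is a UMD space; see~\cite{ALV} for extensions and~\cite{Ts} for the Walsh case. Chen and Hong~\cite{CH} recently found that on Vilenkin groups the inequality can fail for Schatten classes. All known spaces with $\LPR_p$ embed into Banach function spaces (see~\cite{DLV}).

Two questions were left open by this work: which spaces have these properties, and do the properties depend on~$p$? As far as we know, no necessary and sufficient condition was available even for lattices. Ours is stated in terms of the conditional expectations $\E_k$ with respect to the dyadic subintervals of $[0,1]$ of length~$2^{-k}$.

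\begin{Def}
The space $X$ has the property $\G_p$ if $\|g\|_p\lesssim\|f\|_p$ for all $X$-valued Walsh polynomials $f$ and $g$ such that $\E_0g=0$ and
\begin{equation}\label{Gar}
\E_k\langle g-\E_kg,x^*\rangle^2\le\E_k\langle f,x^*\rangle^2\quad\mbox{for all}\quad k\ge0,\ x^*\in X^*.
\end{equation}
\end{Def}
For scalar functions and $2\le p<\infty$ this is an inequality of Garsia~\cite{Ga}.

Let $3I$ be the union of $I$ and the two adjacent intervals of the same cardinality~$|I|$. We call a collection $\{I_m\}$ \emph{separated} if the intervals $3I_m$ are disjoint.

\begin{Th}\label{th1}
The property $\G_p$ does not depend on $p\in(2,\infty)$. For each such~$p$, a space has this property if and only if \eqref{LPR} holds for all separated collections.
\end{Th}
We call these spaces \emph{Garsia spaces}. The passage to arbitrary intervals involves Pisier's property~$(\alpha)$, which is recalled in the next section.

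\begin{Th}\label{th2}
If $2<p<\infty$, then the following conditions are equivalent\textup:
\begin{enumerate}
\item[(a)] $X$ has $\LPR^w_p$\textup;
\item[(b)] $X$ has $\LPR_p$ and property $(\alpha)$\textup;
\item[(c)] $X$ is a Garsia space with property $(\alpha)$.
\end{enumerate}
In particular, none of them depends on $p\in(2,\infty)$.
\end{Th}

\begin{Th}\label{th3}
Each of the properties $\LPR_2$ and $\LPR^w_2$ holds if and only if $X$ is isomorphic to a Hilbert space.
\end{Th}
Thus $\LPR_p$ does depend on $p\in[2,\infty)$: the space $l^q$, $2<q<\infty$, has it precisely when $p>2$. For lattices, property $(\alpha)$ comes for free.

\begin{Cor}
Let $2<p<\infty$. A Banach lattice has $\LPR_p$ \textup(equivalently, $\LPR_p^w$\textup) if and only if it is a Garsia space. A Banach function space $X$ is a Garsia space if and only if it is a UMD space and
\begin{equation}\label{Doob}
\Big\|\Big(\sum_k\E_k|f_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p
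\end{equation}
for all finite sequences of $X$-valued Walsh polynomials $f_k$.
\end{Cor}

One case is not settled here. For the trigonometric system, $p>2$, and spaces without property~$(\alpha)$, we prove that $\G_p$ is necessary, but we prove its sufficiency only for separated collections.

Our starting point is the idea of~\cite{Os}: multiplication by the characters at the ends of an interval turns its pieces into martingale differences, after which only orthogonality and locality matter. Condition~\eqref{Gar} records exactly these two features. The main new step is the converse. We show that every pair satisfying~\eqref{Gar} can be imitated by Walsh projections onto disjoint intervals. The tool for this, Lemma~\ref{encoding}, is borrowed from complexity theory.

\section{Preliminaries}
\subsection{Walsh functions and intervals}
We write $r_k=w_{2^{k-1}}$ for the Rademacher functions and $\dotplus$ for digitwise addition modulo~$2$, so that $w_aw_b=w_{a\dotplus b}$. Put $\delta_0=\{0\}$ and $\delta_k=[2^{k-1},2^k)$ for $k\ge1$. Then $\E_k=S_{[0,2^k)}$, and $\Delta_k=S_{\delta_k}$ is the $k$th martingale difference. A \emph{dyadic interval} in $\Z_+$ is a set of the form $a\dotplus[0,2^k)$. The sets $a\dotplus\delta_k$ are dyadic intervals, and
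\begin{equation}\label{modul}
S_{a\dotplus[0,2^k)}f=w_a\E_k(w_af),\qquad S_{a\dotplus\delta_k}f=w_a\Delta_k(w_af).
\end{equation}

\begin{Fact}[{\cite[Lemma 1 and \S4]{Os}}]\label{partition}
Every interval $[a,b)\subset\Z_+$ is a disjoint union of some of the sets $a\dotplus\delta_k$ and some of the sets $b\dotplus\delta_k$. If $b=\sum_{k\ge1}\theta_k2^{k-1}$ with $\theta_k\in\{0,1\}$, then $[0,b)$ is the union of the sets $b\dotplus\delta_k$ with $\theta_k=1$.
\end{Fact}

\subsection{Cubes}
A \emph{cube} is a space $\F_2^n$ with the uniform probability measure. The \emph{spectrum} of a function on it is the set of characters $(-1)^{k\cdot\theta}$ that occur in its expansion. Functions on $\F_2^n$ are identified with functions of the first $n$ binary digits of a point of $[0,1]$. If $A\colon V\to V'$ is an injective map of cubes, then the \emph{push-forward} of a function $v$ on $V$ equals $v(\theta)$ at $A(\theta)$ and vanishes off $A(V)$.

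\begin{Fact}\label{push}
Push-forward under an injective affine map takes functions with disjoint spectra to functions with disjoint spectra.
\end{Fact}
Indeed, a character of $V'$ composed with $A$ is, up to sign, a character of~$V$.

\subsection{Geometry of Banach spaces}
The material of this subsection can be found in~\cite{HNVW}. Let $1<p<\infty$. We use freely Kahane's inequality and the contraction principle; the latter allows us to insert or delete unimodular factors in a sum $\sum\eps_mx_m$.

\begin{Fact}\label{UMD}
The UMD property is equivalent to the unconditionality of the differences $\Delta_kf$ in $L^p(X)$, and also to the uniform boundedness of the operators $T_I$ on $L^p(X)$. If $X$ is a UMD space, then it has finite cotype, $L^p(X)$ is a UMD space, and
$$
\Big\|\sum_m\eps_mT_{I_m}f_m\Big\|_p\lesssim\Big\|\sum_m\eps_mf_m\Big\|_p,\qquad
\|F\|_p\asymp\Big\|\sum_k\eps_k'T_{\delta_k}F\Big\|_p
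$$
for arbitrary intervals $I_m$ and for trigonometric polynomials $F$ with spectrum in~$\Z_+$.
\end{Fact}

\begin{Def}
The space $X$ has \emph{property} $(\alpha)$ if
$$
\Big\|\sum_{m,k}\eps_m\eps_k'x_{m,k}\Big\|_p\asymp\Big\|\sum_{m,k}\eps_{m,k}x_{m,k}\Big\|_p.
$$
\end{Def}
Equivalently, deleting any set of terms increases the left-hand side by at most a constant factor.

\begin{Fact}\label{lattice}
A Banach lattice of finite cotype has property $(\alpha)$, and in such a lattice $\|\sum\eps_mx_m\|_p\asymp\|(\sum|x_m|^2)^{1/2}\|$.
\end{Fact}

\subsection{Quadratic forms}
Our polynomials take values in finite-dimensional subspaces. So, whenever quadratic forms appear, we tacitly replace $X$ by such a subspace; no constant will depend on it. For $x\in X$, let $x\sq$ be the form $x^*\mapsto\langle x,x^*\rangle^2$ on~$X^*$. Inequalities between forms are understood pointwise on $X^*$. For a form $Q\ge0$ we put $\gamma(Q)=\|\xi\|_2$, where $\xi$ is a centered Gaussian vector in $X$ with covariance~$Q$. This quantity was applied to martingales in UMD spaces by Yaroslavtsev~\cite{Ya}.

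\begin{Fact}\label{gamma}
The function $\gamma$ is continuous and increasing, and $\gamma(x\sq)=\|x\|$. If $X$ has finite cotype, then $\gamma(\sum x_m\sq)\asymp\|\sum\eps_mx_m\|_p$. If $X$ has type~$2$, then $\gamma(\E Q)^2\lesssim\E\gamma(Q)^2$ for every bounded random form $Q\ge0$.
\end{Fact}
The second assertion is the comparison of Gaussian and Rademacher sums. To get the third, let $Q$ take values $Q_i$ with probabilities $\pi_i$, and let $\xi_i$ be independent Gaussian vectors with covariances $Q_i$. Then $\gamma(\E Q)=\|\sum\eps_i\sqrt{\pi_i}\,\xi_i\|_2$, and the type inequality applies. The general case follows by continuity.

\section{Auxiliary lemmas}
The first three lemmas concern the property $\G_p$ itself.

\begin{Le}\label{bounded}
For every square integrable random vector $f$ in a finite-dimensional space, there is a Walsh polynomial $f'$ with $\|f'\|_\infty\le\sqrt2\,\|f\|_2$ and $\E (f')\sq\ge\E f\sq$.
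\end{Le}
\begin{proof}
Let $\|f\|_2=1$. The form $\E f\sq$ is the mean of $(f/\|f\|)\sq$ with respect to the probability density $\|f\|^2$. So it lies in the convex hull of the compact set $\{x\sq:\|x\|=1\}$ and is a finite convex combination $\sum\pi_ix_i\sq$. Choose dyadic rationals $\pi_i'\in[\pi_i/2,\pi_i]$. Let $f'$ equal $\sqrt2\,x_i$ on disjoint intervals of lengths $\pi'_i$ with dyadic rational ends, and let it vanish elsewhere.
\end{proof}

\begin{Le}\label{indep}
If $X$ has $\G_p$ for some $p\in[2,\infty)$, then it has $\G_q$ for all $q\in(2,\infty)$.
\end{Le}
\begin{proof}
Let $f$ and $g$ be as in the definition. We denote by $g_A$ the mean of $g$ over~$A$ and put
$$
g^*=\max_k\|\E_kg\|,\qquad h=\max_k\big(\E_k\|f\|^2\big)^{1/2}.
$$
Fix $\lambda>0$ and $0<\eta<1$. The set $\{g^*>\lambda\}$ is the union of the maximal dyadic intervals $A\subsetneq[0,1]$ with $\|g_A\|>\lambda$. Suppose such an $A$ meets $\{h\le\eta\lambda\}$. By~\eqref{Gar}, applied on the parent $A'$ of $A$, we have $\|g_A-g_{A'}\|\le\eta\lambda$. Hence $\|g_A\|\le2\lambda$.

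Consider the maximal dyadic intervals $B\subset A$ on which the mean of $\|f\|^2$ exceeds $\eta^2\lambda^2$. These means are at most $2\eta^2\lambda^2$, and $\|f\|\le\eta\lambda$ on the rest of~$A$. On each $B$ we replace $g-g_A$ by its mean, and we replace $f$ by the rescaled function from Lemma~\ref{bounded}. This gives functions $\tilde g$ and $\tilde f$ on $A$ with $\|\tilde f\|_\infty\le2\eta\lambda$.

The new pair satisfies \eqref{Gar} on every dyadic subinterval of $A$. Indeed, if the subinterval lies in some $B$, then the left-hand side vanishes. Otherwise, the left-hand side has not increased and the right-hand side has not decreased. By $\G_p$, the mean of $\|\tilde g\|$ over $A$ is at most $C\eta\lambda$.

A point of $A$ where $g^*>3\lambda$ and $h\le\eta\lambda$ lies in no $B$, so the dyadic maximal function of $\tilde g$ exceeds $\lambda$ there. Applying Doob's weak type inequality and summing over $A$, we get
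$$
|\{g^*>3\lambda,\ h\le\eta\lambda\}|\le C\eta\,|\{g^*>\lambda\}|.
$$
For small $\eta$, integration in $\lambda$ yields $\|g^*\|_q\lesssim\|h\|_q$. Finally, $\|h\|_q\lesssim\|f\|_q$ because $q>2$.
\end{proof}

\begin{Le}\label{forms}
Suppose $X$ has $\G_p$, $2\le p<\infty$. Then $X$ is a UMD space of type~$2$. Moreover, let $\mathcal A_0\subset\dots\subset\mathcal A_n$ be $\sigma$-algebras on any probability space, let $Q_k\ge0$ be bounded $\mathcal A_k$-measurable forms, and let $f\in L^p(X)$ satisfy
\begin{equation}\label{potential}
\E\Big[\sum_{j\ge k}Q_j\,\Big|\,\mathcal A_k\Big]\le\E[f\sq|\mathcal A_k],\qquad 0\le k\le n.
\end{equation}
Then $\|\gamma(\sum_kQ_k)\|_p\lesssim\|f\|_p$.
\end{Le}
\begin{proof}
Every martingale transform $g=\sum_{k\ge1}\pm\Delta_kf$ satisfies~\eqref{Gar}. So $X$ is a UMD space and has finite cotype.

We simplify \eqref{potential} in three steps. First, choose increasing finite $\sigma$-algebras $\mathcal A_k'\subset\mathcal A_k$ for which $\E[Q_k|\mathcal A_k']$ is as close to $Q_k$ as we please. These new forms satisfy \eqref{potential} relative to $\mathcal A'_k$. So we may assume that the $\mathcal A_k$ are finite, and their atoms form a tree. Second, on each atom of $\mathcal A_n$ we replace $f$ by the function of a new variable provided by Lemma~\ref{bounded}. This preserves \eqref{potential} and multiplies $\|f\|_p$ by at most~$\sqrt2$. Third, we replace the transition probabilities of the tree by dyadic rationals, so that their product along any path changes by a factor between $1/2$ and~$2$. Then \eqref{potential} holds with $2f$ in place of $f$, and the norms change by bounded factors.

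Now we generate everything by the binary digits of a point of $[0,1]$. The first group of digits selects an atom of $\mathcal A_0$, and the next $d=\dim_\R X$ digits give signs $\eps_{0,1},\dots,\eps_{0,d}$. The following group selects an atom of $\mathcal A_1$ inside the previous one, then come signs $\eps_{1,i}$, and so on. The last group determines~$f$. Write $Q_k=\sum_{i\le d}x_{k,i}\sq$ with $\mathcal A_k$-measurable $x_{k,i}$, and put $g=\sum_{k,i}\eps_{k,i}x_{k,i}$.

The pair $2f$, $g$ satisfies \eqref{Gar}. While the signs $\eps_{k,i}$ are being read, the left-hand side of \eqref{Gar} is at most that of \eqref{potential}. While the atom of $\mathcal A_k$ is being selected, \eqref{Gar} is an average of \eqref{potential}. In the last group the left-hand side is zero. By Fact~\ref{gamma},
$$
\Big\|\gamma\Big(\sum_kQ_k\Big)\Big\|_p\asymp\|g\|_p\lesssim\|f\|_p.
$$

To obtain type~$2$, let $\sum\|x_i\|^2=1$, and let $f=x_i/\|x_i\|$ with probability $\|x_i\|^2$. It suffices to take $n=0$, the trivial algebra $\mathcal A_0$, and $Q_0=\sum x_i\sq$.
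\end{proof}

For the trigonometric system, locality will be measured by the Poisson kernels~$P_\rho$. Put $\rho_k=1-2^{-k}$. Given intervals $I_m$, let $\Phi_m$ be the multiplier with symbol
$$
\varphi_m(n)=\max\big(0,\,1-\dist(n,I_m)/|I_m|\big).
$$

\begin{Le}\label{poisson}
Let $\{I_m\}$ be separated, and let $u$ be a scalar trigonometric polynomial. Then, for every $k\ge0$,
\begin{gather}
\sum_{m\colon|I_m|\ge2^k}P_{\rho_k}*|\Phi_mu|^2\le4\,P_{\rho_k}*|u|^2,\label{bessel}\\
|\Phi_mu|^2\lesssim P_{\rho_k^2}*|\Phi_mu|^2\quad\mbox{if}\quad|I_m|<2^{k+1}.\label{const}
\end{gather}
\end{Le}
\begin{proof}
It suffices to check \eqref{bessel} at the origin. Let $\rho=\rho_k$ and $z=e^{2\pi ix}$, so that $P_\rho=(1-\rho^2)|1-\rho z|^{-2}$. Writing $u=(1-\rho z)h$, we have
$$
\frac{\Phi_mu}{1-\rho z}=\Phi_mh-\frac{\rho z}{1-\rho z}\,\Psi_mh,
$$
where $\Psi_m$ has the symbol $\varphi_m(n+1)-\varphi_m(n)$. This symbol is supported in $3I_m$ and bounded by $1/|I_m|\le2^{-k}$, while $|1-\rho z|\ge2^{-k}$. So the $L^2$-norm of the right-hand side is at most $2\|T_{3I_m}h\|_2$. Squaring and summing, we obtain~\eqref{bessel}.

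In \eqref{const}, the function $\Phi_mu$ is reproduced by a modulated de la Vall\'ee Poussin kernel of order $6\cdot2^k$. The modulus of this kernel is $\lesssim2^k/(1+4^kx^2)\asymp P_{\rho_k^2}(x)$ for $|x|\le1/2$. It remains to use the Cauchy--Schwarz inequality.
\end{proof}

Next we prepare the proof of necessity. The following lemma combines Valiant's representation of branching programs by determinants~\cite{Va} with the randomization by group elements used by Kilian~\cite{Ki} and by Ishai and Kushilevitz~\cite{IK}.

\begin{Le}\label{encoding}
For every function $\phi\colon\F_2^n\to\{\pm1\}$, there exist a cube $H$ with a group multiplication that is affine in each factor, a surjective homomorphism $\chi$ of this group to $\{\pm1\}$, and an injective affine map $A\colon\F_2^n\to H$ such that $\chi\circ A=\phi$.
\end{Le}
\begin{proof}
We index matrices by the binary words of length at most $n$, listed by increasing length, and by one last symbol~$*$. Over the ring $\F_2[t]/(t^2)$, let $H$ consist of all matrices $1+a+tb$, where $a$ and $b$ have entries in $\F_2$ and $a$ is strictly upper triangular. This is a group, and the free entries of $a$ and $b$ identify it with a cube. We have
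$$
\det(1+a+tb)=1+ct,\qquad c=\tr\big((1+a)^{-1}b\big),
$$
so $\chi=(-1)^c$ is a surjective homomorphism.

Define $a(\theta)$ as follows. For a word $v$ of length $i-1$, $1\le i\le n$, the entries at $(v,v0)$ and $(v,v1)$ are $1+\theta_i$ and $\theta_i$. For a word $v$ of length $n$, the entry at $(v,*)$ is $1$ if $\phi(v)=-1$. All other entries vanish. The entry of $(1+a(\theta))^{-1}=\sum_ja(\theta)^j$ at $(\varnothing,*)$ counts paths from the empty word to~$*$, and the only possible path passes through the word~$\theta$. So this entry is $1$ exactly when $\phi(\theta)=-1$. We put $A(\theta)=1+a(\theta)+tb$, where $b$ is the matrix unit at $(*,\varnothing)$.
\end{proof}

We use it to turn an arbitrary involution into multiplication by a sign. The formula is modeled on the bent functions of Maiorana--McFarland and Dillon (see~\cite{Di}). In the next two lemmas, scalars are real.

\begin{Le}\label{involution}
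Let $\pi$ be an involution of a cube $V$. There exist a cube $Z$, a function $s\colon Z\to\{\pm1\}$, and a linear isometry $U\colon L^2(V)\to L^2(Z)$ that preserves disjointness of spectra and satisfies $U(v\circ\pi)=s\,Uv$.
\end{Le}
\begin{proof}
We apply Lemma~\ref{encoding} to the function $\phi(\theta,\tau)=(-1)^{\tau\cdot(\theta+\pi\theta)}$ on $V\times V$. For $(x,u)\in Z=H\times H$, we put
$$
Uv(x,u)=\frac1{|V|}\sum_{\theta,\tau\in V}v(\theta)\,\chi\big(x^{-1}A(\theta,\tau)\big)\,(-1)^{u\cdot(x^{-1}A(\theta,\tau))}.
$$
For each $y\in H$, the coefficient of $(-1)^{u\cdot y}$ is a function of $x$. Up to the factor $\chi(y)/|V|$, it is the push-forward of $(\theta,\tau)\mapsto v(\theta)$ under the injective affine map $(\theta,\tau)\mapsto A(\theta,\tau)y^{-1}$. By Fact~\ref{push}, $U$ preserves disjointness of spectra.

Now fix $x$. Since $(\theta,\tau)\mapsto x^{-1}A(\theta,\tau)$ is affine and injective,
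$$
(-1)^{u\cdot(x^{-1}A(\theta,\tau))}=\pm(-1)^{k\cdot\theta+l\cdot\tau}.
$$
Here the sign and the pair $(k,l)$ depend only on $(x,u)$, and $(k,l)$ is uniformly distributed in $V\times V$ when $u$ runs over~$H$. Also, $\chi(x^{-1}A(\theta,\tau))=\chi(x)\phi(\theta,\tau)$. Summation in $\tau$ gives
$$
Uv(x,u)=\pm\sum_{\theta\colon\theta+\pi\theta=l}(-1)^{k\cdot\theta}v(\theta),
$$
with a sign that does not depend on $v$. Averaging the square first in $k$ and then in~$l$, we see that $U$ is an isometry. The set $\{\theta:\theta+\pi\theta=l\}$ is invariant under $\pi$, which acts on it as translation by~$l$. Therefore we can take $s=(-1)^{k\cdot l}$.
\end{proof}

\begin{Le}\label{mixing}
Let $\sigma$ be a symmetric $D\times D$ matrix with $\|\sigma\|\le1$, and let $\eta>0$. There exist a cube $H$, a function $\chi\colon H\to\{\pm1\}$ with zero mean, a matrix $\sigma'$ with $\|\sigma'-\sigma\|\le\eta$, and finitely many functions $F^h\colon H\to\R^D$ such that the coordinates of each $F^h$ have mutually disjoint spectra and
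\begin{equation}\label{mix}
\sum_hF^h(z)F^h(z)^{\mathsf T}=1+\chi(z)\sigma'\quad\mbox{for every}\quad z\in H.
\end{equation}
\end{Le}
\begin{proof}
The matrix $\sigma$ is a corner of a symmetric orthogonal matrix of size $2D$, and superfluous coordinates can be discarded at the end. So we may assume that $\sigma^2=1$.

On $V_0=\F_2^{DN}$, consider the function $v$ with coordinates $v_i=N^{-1/2}\sum_{j\le N}(-1)^{\theta_{ij}}$. They have disjoint spectra, and $\E vv^{\mathsf T}=1$. As $N\to\infty$, the laws of $v$ and $\sigma v$ both converge to the standard Gaussian law, together with their second moments. Hence, for large $N$, they admit a coupling with $L^2$-distance at most~$\eta$. Such a coupling is given by a doubly stochastic matrix on $V_0$. By Birkhoff's theorem, there is a permutation $\pi_0$ of $V_0$ with $\|v\circ\pi_0-\sigma v\|_2\le\eta$. Since $\sigma$ is an orthogonal involution, the same estimate holds for $\pi_0^{-1}$.

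On $V=V_0\times\F_2$, define an involution by $\pi(\theta,0)=(\pi_0\theta,1)$ and $\pi(\theta,1)=(\pi_0^{-1}\theta,0)$. We regard $v$ as a function on $V$ and put $\sigma'=\E(v\circ\pi)v^{\mathsf T}$. Then $\|\sigma'-\sigma\|\le\eta$. Applying Lemma~\ref{involution} to each coordinate, we get a function $F=Uv$ on $Z$ whose coordinates have disjoint spectra and for which
$$
\E FF^{\mathsf T}=1,\qquad\E\,sFF^{\mathsf T}=\sigma'.
$$

To make these identities pointwise, we apply Lemma~\ref{encoding} to $s$ and obtain $H$, $\chi$, and~$A$. For $h\in\ker\chi$, let $F^h$ be the push-forward of $(2/|Z|)^{1/2}F$ under $\zeta\mapsto hA(\zeta)$. Its coordinates have disjoint spectra by Fact~\ref{push}. For given $z$ and $\zeta$, the equation $hA(\zeta)=z$ has one solution in $\ker\chi$ if $s(\zeta)=\chi(z)$, and none otherwise. So the left-hand side of \eqref{mix} equals $\E(1+\chi(z)s)FF^{\mathsf T}$, as required.
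\end{proof}

The last lemma extracts a common consequence of the two versions of~\eqref{LPR}.

\begin{Le}\label{dyadic}
Let $2\le p<\infty$. Suppose that either $X$ has $\LPR_p^w$, or \eqref{LPR} holds for separated collections. Then $X$ is a UMD space, and
\begin{equation}\label{Dyad}
\Big\|\gamma\Big(\sum_{J\in\mathcal J}(S_Jf)\sq\Big)\Big\|_p\lesssim\|f\|_p
\end{equation}
for all Walsh polynomials $f$ and all finite collections $\mathcal J$ of disjoint dyadic intervals. In the first case, $X$ also has property~$(\alpha)$.
\end{Le}
\begin{proof}
Assume $\LPR_p^w$. Let $f_1,f_2,\dots$ be finitely many functions of the first $n$ digits, let $\theta_{m,k}\in\{0,1\}$, and put $b_m=\sum_{k=1}^n\theta_{m,k}2^{k-1}$. We test the inequality on the function $\sum_mr_{n+m}w_{b_m}f_m$ and the intervals $2^{n+m-1}+[0,b_m)$. By Fact~\ref{partition} and~\eqref{modul}, this gives
$$
\Big\|\sum_m\eps_m\sum_{k}\theta_{m,k}\Delta_kf_m\Big\|_p\lesssim\Big\|\sum_m\eps_mf_m\Big\|_p.
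$$
For a single $m$, this is the UMD property (as in~\cite{We}). For $f_m=\sum_kr_kx_{m,k}$, it is property~$(\alpha)$. Estimate \eqref{Dyad} now follows from Fact~\ref{gamma}.

In the second case, $X$ is a UMD space by Fact~\ref{UMD}. We use the lacunary substitution that goes back to Bourgain~\cite{Bo}. Let $f$ and $\mathcal J$ involve only $n$ digits. We view $f$ as a function of $r_1,\dots,r_n$ and put
$$
F(t)=f\big(r_1(t_1),\dots,r_1(t_n)\big),\qquad t\in[0,1]^n.
$$
If $|J|=2^k$, then $S_Jf=h_J(r_1,\dots,r_k)\prod_{i>k}r_i^{c_i}$, where $c_i\in\{0,1\}$ are the digits prescribed by~$J$. Let $\beta_{J,\zeta}$, $\zeta=(\zeta_i)_{i>k}$, be the nonzero trigonometric Fourier coefficients of $\prod_{i>k}r_1(t_i)^{c_i}$. We keep finitely many of them, so that $\sum_\zeta|\beta_{J,\zeta}|^2\ge1/2$.

The function $r_1$ has only odd frequencies, whence $\zeta_i\equiv c_i\pmod2$. It follows that the sets $B_{J,\zeta}=\Z^k\times\{\zeta\}$ are disjoint, and that the Fourier projection of $F$ onto $B_{J,\zeta}$ is
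$$
T_{B_{J,\zeta}}F(t)=\beta_{J,\zeta}\,e^{2\pi i\sum_{j>k}\zeta_jt_j}\,h_J\big(r_1(t_1),\dots,r_1(t_k)\big).
$$
By Fact~\ref{gamma}, it remains to show that $\|\sum\eps_{J,\zeta}T_{B_{J,\zeta}}F\|_p\lesssim\|F\|_p$.

Each projection is a modulated conditional expectation, so we may replace $F$ by a trigonometric polynomial. Take a box $[-M,M]^n$ that contains its spectrum and meets every $B_{J,\zeta}$. For large $L$, the map $\xi\mapsto\sum\xi_iL^i$ sends the sets $B_{J,\zeta}\cap[-M,M]^n$ into separated intervals that contain no other images of points of the box. We apply \eqref{LPR} to $x\mapsto F(t+x(L,\dots,L^n))$ and integrate in~$t$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}
Independence of $p$ is Lemma~\ref{indep}.

\subsection{Sufficiency}
Suppose $X$ has $\G_p$, and let $\{I_m\}$ be separated. By Lemma~\ref{forms}, $X$ is a UMD space of type~$2$. For $u\in X$, put $[u]=u\sq+(iu)\sq$. If $x^*$ is the real part of a complex functional $z^*$, then $[u](x^*)=|z^*(u)|^2$. Thus Lemma~\ref{poisson} applies to the forms
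$$
q_k=\sum_{m\colon2^k\le|I_m|<2^{k+1}}[\Phi_mf],\qquad0\le k\le n,
$$
where $n$ is so large that all the intervals are included. Since $T_{I_m}=T_{I_m}\Phi_m$, Facts~\ref{UMD} and~\ref{gamma} give
\begin{equation}\label{smooth}
\Big\|\sum_m\eps_mT_{I_m}f\Big\|_p\lesssim\Big\|\sum_m\eps_m\Phi_mf\Big\|_p\lesssim\Big\|\gamma\Big(\sum_kq_k\Big)\Big\|_p.
\end{equation}

Let $x,t_0,\dots,t_n$ be independent random points of the circle. We take $x$ uniform, $t_n$ with density $P_{\rho_n}$, and $t_k$, $k<n$, with density $P_{\rho_k/\rho_{k+1}}$. Put $y_k=x+t_k+\dots+t_n$, and let $\mathcal A_k$ be generated by $y_0,\dots,y_k$. The point $y_k$ is independent of $(t_0,\dots,t_n)$, and $t_k+\dots+t_n$ has density $P_{\rho_k}$. Hence $\E[\psi(x)|\mathcal A_k]=(P_{\rho_k}*\psi)(y_k)$ for every bounded~$\psi$.

Put $Q_k=\E[q_k(x)|\mathcal A_k]$. By \eqref{bessel},
$$
\E\Big[\sum_{j\ge k}Q_j\,\Big|\,\mathcal A_k\Big]\le4\,\E\big[\,[f(x)]\,\big|\,\mathcal A_k\big]=\E\big[(\sqrt8\,\omega f(x))\sq\big|\,\mathcal A_k\big],
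$$
where $\omega$ is an independent variable distributed uniformly on $\{1,i\}$. Lemma~\ref{forms} shows that $\|\gamma(\sum Q_k)\|_p\lesssim\|f\|_p$. On the other hand, $\E[Q_k|x]=(P_{\rho_k^2}*q_k)(x)$. So, by \eqref{const} and Fact~\ref{gamma},
$$
\gamma\Big(\sum_kq_k(x)\Big)^2\lesssim\gamma\Big(\E\Big[\sum_kQ_k\,\Big|\,x\Big]\Big)^2\lesssim\E\Big[\gamma\Big(\sum_kQ_k\Big)^2\,\Big|\,x\Big].
$$
Taking $L^{p/2}$-norms and using \eqref{smooth}, we arrive at~\eqref{LPR}.

\subsection{Necessity}
In view of Lemma~\ref{dyadic}, it suffices to prove the following statement, in which we also allow $p=2$:
\begin{equation}\label{claim}
\mbox{a UMD space that satisfies \eqref{Dyad} has the property }\G_p.
\end{equation}

By a \emph{system} on the cube $Y=\F_2^M$ we mean a finite family of functions $g_\nu\colon Y\to X$, each equipped with a collection $\mathcal J_\nu$ of disjoint dyadic subintervals of $[0,2^M)$. Its input and output are the form-valued functions
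$$
\In=\sum_\nu g_\nu\sq,\qquad\Out=\sum_\nu\sum_{J\in\mathcal J_\nu}(S_Jg_\nu)\sq.
$$
Applying \eqref{Dyad} to $\sum_\nu r_{M+\nu}g_\nu$ and the intervals $2^{M+\nu-1}+J$, $J\in\mathcal J_\nu$, we get
\begin{equation}\label{inout}
\|\gamma(\Out)\|_p\lesssim\|\gamma(\In)\|_p.
\end{equation}
We shall use two operations on systems.

\emph{Addition.} Any function $Q\ge0$ on $Y$ can be added to the input and the output simultaneously. For this, we write $Q$ as a finite sum $\sum_i u_i\sq$ and adjoin the functions $u_i$, each with the single interval $[0,2^M)$.

\emph{Splitting.} Let $B$ be a form-valued function on $Y$ with $-\In\le B\le\In$, and let $\eta>0$. We claim that there exist a cube $H$, a function $\chi\colon H\to\{\pm1\}$ with zero mean, and a system on $Y\times H$ such that
\begin{equation}\label{split}
\In'(y,z)\le(1+\eta)\,\In(y)+\chi(z)B(y),\qquad\Out'(y,z)=\Out(y).
\end{equation}

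First, we replace each $g_\nu$ by the functions $2^{-M/2}w_ag_\nu$, $0\le a<2^M$, with the intervals $a\dotplus J$, $J\in\mathcal J_\nu$. This changes neither the input nor the output. Let $g_1,\dots,g_D$ be the resulting family, and consider the maps
$$
\Lambda_y\colon X^*\to\R^D,\qquad \Lambda_yx^*=\big(\langle g_\nu(y),x^*\rangle\big)_{\nu\le D}.
$$
Their ranges are mutually orthogonal, because $\sum_aw_a(y)w_a(y')=0$ for $y\ne y'$. Also, $|B(y)(x^*)|\le\In(y)(x^*)=|\Lambda_yx^*|^2$. Therefore, there is one symmetric matrix $\sigma$ with $\|\sigma\|\le1$ such that
$$
B(y)(x^*)=(\sigma \Lambda_yx^*,\Lambda_yx^*)\quad\mbox{for all}\quad y\in Y,\ x^*\in X^*.
$$
We apply Lemma~\ref{mixing} to $\sigma$ and put
$$
g'_h(y,z)=\sum_\nu F^h_\nu(z)\,g_\nu(y),
$$
where the digits of $z$ follow those of $y$. By \eqref{mix},
$$
\In'(y,z)(x^*)=\big((1+\chi(z)\sigma')\Lambda_yx^*,\Lambda_yx^*\big),
$$
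which gives the first relation in~\eqref{split}.

We equip $g'_h$ with the dyadic intervals $2^M\zeta+J$, where $w_\zeta$ is in the spectrum of $F^h_\nu$ and $J\in\mathcal J_\nu$. For fixed $h$, the frequency $\zeta$ determines $\nu$. Hence these intervals are disjoint, and
$$
S_{2^M\zeta+J}\,g'_h(y,z)=(F_\nu^h,w_\zeta)\,w_\zeta(z)\,S_Jg_\nu(y).
$$
Integrating \eqref{mix}, we see that $\sum_h\|F^h_\nu\|_2^2=1$ for every $\nu$. This gives the second relation in~\eqref{split}.

Now let $f$ and $g$ depend on $n$ digits and satisfy \eqref{Gar}, with $\E_0g=0$. Put
$$
Q_k=(\Delta_{k+1}g)\sq,\qquad R_k=\E_k\Big(f\sq-\sum_{j\ge k}Q_j\Big).
$$
Both forms are functions of $(r_1,\dots,r_k)$. Condition \eqref{Gar} says that $R_k\ge0$. We have $R_n=f\sq$ and $\E_kR_{k+1}=R_k+Q_k$. Thus
$$
R_{k+1}=R_k+Q_k+r_{k+1}B_k,
$$
where $B_k$ is a function of $(r_1,\dots,r_k)$. Since $R_{k+1}\ge0$, we have $\pm B_k\le R_k+Q_k$.

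Fix a positive definite form $E$. We show by induction on $k\le n$ that, for every $\eps>0$, there exist a system on a cube $Y$ and a measure preserving map $\kappa\colon Y\to\{\pm1\}^k$ such that
\begin{equation}\label{induction}
\In\le R_k\circ\kappa+\eps E,\qquad\Out\ge\Big(\sum_{j<k}Q_j\Big)\circ\kappa.
\end{equation}
For $k=0$, the empty system will do. Suppose \eqref{induction} holds. By addition, we make the input equal to $(R_k+Q_k)\circ\kappa+\eps E$. This increases the output by at least $Q_k\circ\kappa$. Next we split with $B=B_k\circ\kappa$, choosing $\eta$ so that $\eta\,\In\le\eps E$. The map $\kappa'(y,z)=(\kappa(y),\chi(z))$ preserves measure, and \eqref{split} yields \eqref{induction} for $k+1$, with $2\eps$ in place of~$\eps$.

We substitute \eqref{induction} with $k=n$ into \eqref{inout} and let $\eps\to0$. Together with the UMD property and Fact~\ref{gamma}, this gives
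$$
\|g\|_p\lesssim\Big\|\sum_k\eps_k\Delta_kg\Big\|_p\lesssim\Big\|\gamma\Big(\sum_kQ_k\Big)\Big\|_p\lesssim\|\gamma(f\sq)\|_p=\|f\|_p.
$$
This proves \eqref{claim} and the theorem.\qed

\section{Proofs of Theorems~\ref{th2} and~\ref{th3} and of the Corollary}
\subsection{Proof of Theorem~\ref{th2}}
By Lemma~\ref{dyadic} and \eqref{claim}, each of (a) and (b) implies~(c). Suppose (c) holds. Then $X$ is a UMD space.

To prove (a), let $I_m=[a_m,b_m)$. By Fact~\ref{partition}, $I_m$ consists of the pieces $a_m\dotplus\delta_k$, $k\in K_m$, and of similar pieces attached to $b_m$. The two groups are treated in the same way, so we consider the first. Using \eqref{modul}, then the UMD property, and then property $(\alpha)$, we obtain
\begin{align*}
\Big\|\sum_m\eps_m\sum_{k\in K_m}S_{a_m\dotplus\delta_k}f\Big\|_p
&=\Big\|\sum_m\sum_{k\in K_m}\eps_m\Delta_k(w_{a_m}f)\Big\|_p\\
&\lesssim\Big\|\sum_m\sum_{k\in K_m}\eps_m\eps'_k\Delta_k(w_{a_m}f)\Big\|_p
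\lesssim\Big\|\gamma\Big(\sum_{J\in\mathcal J}(S_Jf)\sq\Big)\Big\|_p,
\end{align*}
where $\mathcal J$ is the collection of all these pieces. They are disjoint dyadic intervals. Put $Q_k=\sum_{|J|=2^k}(S_Jf)\sq$. By \eqref{modul}, $Q_k$ depends only on the first $k$ digits. Moreover, if $A\subset[0,1]$ is a dyadic interval of length $2^{-k}$ and $|J|\ge2^k$, then $\mathbf 1_AS_Jf=S_J(\mathbf 1_Af)$. So Bessel's inequality for $\mathbf 1_A\langle f,x^*\rangle$ gives \eqref{potential} for the dyadic filtration, and (a) follows from Lemma~\ref{forms}.

To prove (b), we follow the reduction in~\cite{Ru,PSX}. We cut each interval into halves. By symmetry, it suffices to treat initial parts $[a_m,c_m)$ of $I_m=[a_m,b_m)$ with $c_m-a_m\le\lceil|I_m|/2\rceil$. Put $J_{m,k}=(a_m+\delta_k)\cap[a_m,c_m)$. We apply the last relation of Fact~\ref{UMD} to the polynomial $\sum_m\eps_me^{-2\pi ia_mx}T_{[a_m,c_m)}f$ and then use property~$(\alpha)$. This gives
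$$
\Big\|\sum_m\eps_mT_{[a_m,c_m)}f\Big\|_p\lesssim\Big\|\sum_{m,k}\eps_{m,k}T_{J_{m,k}}f\Big\|_p.
$$
The nonempty $J_{m,k}$ with $k\le1$ are distinct points, and their residues modulo~$3$ divide them into three separated collections. For $k\ge2$, we cut $J_{m,k}$ into at most two intervals $J$ with $|J|\le2^{k-2}$. Then
$$
3J\subset I_m\cap\big(a_m+[2^{k-2},2^{k+1})\big).
$$
Sorting these intervals by the residue of $k$ modulo~$3$ and by their position in $J_{m,k}$, we get six more separated collections. It remains to apply Theorem~\ref{th1} and the triangle inequality.\qed

\subsection{Proof of Theorem~\ref{th3}}
In a Hilbert space, both inequalities follow from Parseval's identity. Conversely, suppose one of them holds. By Lemma~\ref{dyadic}, we have \eqref{inout} with $p=2$. By \eqref{claim} and Lemma~\ref{forms}, $X$ has type~$2$.

Given $x_1,\dots,x_n\in X$, consider the system $g_k=2^{n/2}\mathbf 1_{[0,2^{-n})}x_k$, $1\le k\le n$, where $\mathcal J_k$ consists of all dyadic subintervals of $[0,2^n)$ of cardinality $2^k$. By~\eqref{modul},
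$$
\In=2^n\mathbf 1_{[0,2^{-n})}\sum_kx_k\sq,\qquad\Out=\sum_k2^k\mathbf 1_{[0,2^{-k})}\,x_k\sq.
$$
On $[2^{-k-1},2^{-k})$, we have $\gamma(\Out)^2\ge2^k\|x_k\|^2$. Hence \eqref{inout} implies
$$
\sum_k\|x_k\|^2\lesssim\gamma\Big(\sum_kx_k\sq\Big)^2\lesssim\Big\|\sum_k\eps_kx_k\Big\|_2^2.
$$
Thus $X$ has both type~$2$ and cotype~$2$. By Kwapie\'n's theorem~\cite{Kw}, it is isomorphic to a Hilbert space.\qed

\subsection{Proof of the Corollary}
Each condition in the statement implies the UMD property, so Fact~\ref{lattice} applies. The first assertion is then a special case of Theorem~\ref{th2}. If $X$ is a Garsia function space, we obtain \eqref{Doob} from Lemma~\ref{forms} with $Q_k=\E_kf_k\sq$ and $f=\sum\eps_kf_k$.

Conversely, assume the UMD property and \eqref{Doob}. Let $f$ and $g$ depend on $n$ digits and satisfy \eqref{Gar}, with $\E_0g=0$. Put $q_k=|\Delta_{k+1}g|^2$. Fix representatives for a basis of the span of the values of $f$ and $g$. The real and imaginary parts of point evaluations are then functionals on this span, so \eqref{Gar} gives $\E_k\sum_{j\ge k}q_j\le\E_k|f|^2$ pointwise. With the convention $0/0=0$, define
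$$
h_n=|f|^2,\qquad f_k=\Big(\frac{q_kh_{k+1}}{\E_kh_{k+1}}\Big)^{1/2},\qquad h_k=h_{k+1}-f_k^2\qquad(k=n-1,\dots,0).
$$
By downward induction, $\E_kh_{k+1}=\E_k(|f|^2-\sum_{j>k}q_j)\ge q_k$, whence $h_k\ge0$ and $\E_kf_k^2=q_k$. In particular, $\sum f_k^2\le|f|^2$, and the $f_k$ take values in~$X$. Therefore,
$$
\|g\|_p\lesssim\Big\|\Big(\sum_kq_k\Big)^{1/2}\Big\|_p=\Big\|\Big(\sum_k\E_kf_k^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,
$$
and $X$ is a Garsia space.\qed

\begin{thebibliography}{99}
\bibitem{Ru} J.~L.~Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamer., Vol.~1, No.~2, 1985, 1--14

\bibitem{BGT} E.~Berkson, T.~A.~Gillespie, and J.~L.~Torrea, \emph{Vector valued transference}, in: Functional Space Theory and its Applications (Wuhan, 2003)

\bibitem{Os} N.~N.~Osipov, \emph{Littlewood--Paley--Rubio de Francia inequality for the Walsh system}, St.~Petersburg Math. J., Vol.~28, 2017, 719--726

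\bibitem{Ts} A.~Tselishchev, \emph{Some notes on the vector-valued extension of Littlewood--Paley--Rubio de Francia inequality for Walsh functions}, arXiv:2111.07084

\bibitem{HTY} T.~P.~Hyt\"onen, J.~L.~Torrea, and D.~V.~Yakubovich, \emph{The Littlewood--Paley--Rubio de Francia property of a Banach space for the case of equal intervals}, Proc. Roy. Soc. Edinburgh Sect.~A, Vol.~139, 2009, 819--832

\bibitem{PSX} D.~Potapov, F.~Sukochev, and Q.~Xu, \emph{On the vector-valued Littlewood--Paley--Rubio de Francia inequality}, Rev. Mat. Iberoam., Vol.~28, 2012, 839--856

\bibitem{ALV} A.~Amenta, E.~Lorist, and M.~Veraar, \emph{Rescaled extrapolation for vector-valued functions}, Publ. Mat., Vol.~63, 2019, 155--182

\bibitem{CH} D.~Chen and G.~Hong, \emph{Vector-valued Littlewood--Paley--Rubio de Francia inequalities on Vilenkin systems}, arXiv:2609.34689

\bibitem{DLV} C.~Deng, E.~Lorist, and M.~Veraar, \emph{Operator-valued Fourier multipliers of bounded $s$-variation}, arXiv:2601.04803

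\bibitem{Ga} A.~M.~Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, W.~A.~Benjamin, 1973

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Analysis in Banach Spaces}, Vols.~I and~II, Springer, 2016 and 2017

\bibitem{Ya} I.~Yaroslavtsev, \emph{Burkholder--Davis--Gundy inequalities in UMD Banach spaces}, Comm. Math. Phys., Vol.~379, 2020, 417--459

\bibitem{Va} L.~G.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symp. on Theory of Computing, 1979, 249--261

\bibitem{Ki} J.~Kilian, \emph{Founding cryptography on oblivious transfer}, Proc. 20th ACM Symp. on Theory of Computing, 1988, 20--31

\bibitem{IK} Y.~Ishai and E.~Kushilevitz, \emph{Perfect constant-round secure computation via perfect randomizing polynomials}, Proc. ICALP 2002, Lecture Notes in Comput. Sci., Vol.~2380, 244--256

\bibitem{Di} J.~F.~Dillon, \emph{Elementary Hadamard Difference Sets}, Ph.D. thesis, University of Maryland, 1974

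\bibitem{We} J.~Wenzel, \emph{Mean convergence of vector-valued Walsh series}, Math. Nachr., Vol.~162, 1993, 117--124

\bibitem{Bo} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat., Vol.~21, 1983, 163--168

\bibitem{Kw} S.~Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math., Vol.~44, 1972, 583--595
\end{thebibliography}
\end{document}
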